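\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lcm}{lcm}

\title{A Short Classification of Order Preserving Limit Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $T_n$ be the algebra of upper triangular $n\times n$ complex matrices.
We study the norm-closed limits of systems
\[
T_{n_1}\xrightarrow{\ \alpha_1\ }T_{n_2}\xrightarrow{\ \alpha_2\ }
T_{n_3}\xrightarrow{\ \alpha_3\ }\cdots
\tag{1}
\]
whose maps are unital, are $*$-extendible, and carry matrix units to sums of
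matrix units. Such a limit depends on the maps as well as on the sizes $n_k$.
The first families to be classified up to isometric isomorphism were those
built from standard or refinement embeddings \cite{B,PPW,Po1} and from
alternation embeddings \cite{HP1,P}. All of these embeddings are order
preserving, and Donsig and Hopenwasser \cite{DH} went on to treat arbitrary
order preserving systems. Their main result, Theorem~29, makes two assertions:
\begin{itemize}
\item certain explicit data, read off from (1), are isometric isomorphism
invariants;
\item two algebras with the same data are isometrically isomorphic.
\end{itemize}
(All statements about \cite{DH} refer to the arXiv version.)

We give a short, self-contained proof of the first assertion in its full
generality. \emph{The second assertion is false as stated}, and the proof in
\cite{DH} does not address it. For instance, write $\rho_j$ for the refinement
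embedding of multiplicity $j$. Repeated use of
$\rho_2\oplus\rho_1\oplus\rho_1$ and repeated use of
$\rho_4\oplus\rho_2\oplus\rho_2$, each starting from $T_4$, give
non-isomorphic algebras with the same data. We therefore also correct the
list of invariants, and prove that the corrected list is complete. Both
results are in Theorem~\ref{main}.

The overall plan, an intertwining diagram followed by a unique factorization,
is that of \cite{DH}. The proof becomes shorter at three points. First, the
analysis of orbits and gap points in Section~4 of \cite{DH} is not needed,
because the invariant it produces is multiplicative and can be read from the
diagram. Second, the diagram comes from one norm estimate, with no structure
theory for normalizers and no correction of phases. Third, unique
factorization reduces to one lemma about right factors. The idea behind the
corrected invariants is to normalize a tuple of multiplicities by its greatest
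common divisor, where \cite{DH} uses its first entry.

Later classifications of wider families, by Donsig \cite{D} and by Hopenwasser
and Power \cite{HP2}, are in terms of augmented $K_0$ data and dimension
distribution groups. We know of no later proof of the explicit
classification, and of no earlier notice that its converse fails.

\subsection*{Summary of Paper}
Section~1 fixes notation. Section~2 identifies order preserving embeddings
with tuples of integers. Section~3 turns an isometric isomorphism into an
intertwining diagram, and Section~4 factors tuples. Section~5 contains the
classification, followed by two counterexamples to the original converse.

\section{Preliminaries}

A \emph{supernatural number} is a formal product of prime powers with
exponents in $\{0,1,\dots,\infty\}$. Two of them, $M$ and $M'$, are
\emph{finitely equivalent} if $aM=a'M'$ for some positive integers $a,a'$. We
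write $[M]$ for the class of $M$. Two sequences have a \emph{common tail} if
they become equal when a finite initial segment is removed from each.

A \emph{partial permutation} is a $0$--$1$ matrix with at most one $1$ in each
row and each column. An \emph{embedding} $\phi\colon T_n\to T_m$ is a map of
the kind allowed in (1). Equivalently, $\phi$ is a unital homomorphism for
which each $\phi(e_{ij})$ is a partial permutation with final projection
$\phi(e_{ii})$ and initial projection $\phi(e_{jj})$. Indeed, following the
matchings $\phi(e_{12}),\phi(e_{23}),\dots$ partitions $\{1,\dots,m\}$ into
\emph{strands} $s=\{s_1<\dots<s_n\}$ such that
\[
\phi(e_{ij})=\sum_s e_{s_is_j},
\]
and the same formula defines a $*$-homomorphism of $M_n$.

We call (1) a \emph{presentation} of its limit $\A$, and regard the algebras
$A_k=T_{n_k}$ as nested subalgebras of $\A$. A \emph{subsystem} is obtained by
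keeping infinitely many stages and composing the maps between them; it has the
same limit. If the $n_k$ are bounded, then $\A=T_n$ is classified by $n$. So we
assume that $n_k\to\infty$ and, dropping some stages, that $n_1\ge3$.

Let $D_k$ be the diagonal of $A_k$. We recall why \emph{every projection in
$\A$ lies in some $D_k$}. Taking diagonal parts of matrices commutes with the
embeddings, and so extends to a contraction $\Delta$ on the enveloping UHF
algebra. The faithful trace $\tau$ of that algebra satisfies
$\tau(z^2)=\tau(\Delta(z)^2)$ for $z\in\A$. If $p\in\A$ is a projection, apply
this to the self-adjoint element $z=p-\Delta(p)$ to get $z=0$. Thus $p$ lies in
the commutative algebra $\overline{\bigcup D_k}$. It is then a spectral
projection of any self-adjoint element of $\bigcup D_k$ within $1/2$ of it.

\section{Embeddings}

\begin{definition}
A partial permutation is \emph{order preserving} if, whenever it has ones at
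$(i,j)$ and $(i',j')$ with $i<i'$, we have $j<j'$. An embedding is \emph{order
preserving} if it carries order preserving partial permutations to order
preserving ones. A presentation is \emph{order preserving} if all its maps are.
\end{definition}

This is the definition of \cite{DH} in coordinates. The unimodular entries
allowed there have no effect, and the diagonal order on the projections of
$T_n$ is determined by its restriction to the minimal ones. Compositions of
order preserving embeddings are clearly order preserving. The next two results
correspond to Lemma~1 and Theorem~5 of \cite{DH}.

\begin{lemma}\label{right}
If $\phi$ and $\psi$ are embeddings and $\psi\circ\phi$ is order preserving,
then so is $\phi$.
\end{lemma}

\begin{proof}
The matrix $\phi(w)$ is the principal submatrix of $\psi(\phi(w))$ on any
strand of $\psi$, and a principal submatrix of an order preserving partial
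permutation is order preserving.
\end{proof}

The \emph{refinement embedding} $\rho_j$ replaces each matrix entry $\lambda$
by the block $\lambda I_j$. A \emph{tuple} is a finite sequence
$a=(a_0,\dots,a_{l-1})$ of positive integers. We use the same letter for the
block diagonal embedding $\rho_{a_0}\oplus\dots\oplus\rho_{a_{l-1}}$ of any
$T_n$. This embedding is visibly order preserving.

\begin{theorem}\label{sum}
If $n\ge3$, every order preserving embedding $\phi\colon T_n\to T_m$ is given
by a unique tuple.
\end{theorem}

\begin{proof}
For $i<j$, the matrix $e_{1i}+e_{2j}\in T_n$ is order preserving, and hence so
is its image. Therefore, for any strands $s$ and $t$,
\[
s_1<t_2\iff s_i<t_j .
\]
Write $s\preceq t$ when this holds. Any two strands are comparable, since
$s_1\le t_1$ implies $s\preceq t$. The relation is transitive, since
$s\preceq t\preceq u$ gives $s_1<t_2<u_3$. If $s\not\preceq t$, then
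$t_n<s_1$. So the equivalence classes of the preorder $\preceq$ fill
consecutive intervals of $\{1,\dots,m\}$.

Within one class, $s_i<t_j$ whenever $i<j$. Also $s_i<t_i$ if and only if
$s_1<t_1$, because $\phi(e_{1i})$ is order preserving. A class of $r$ strands
thus contributes the summand $\rho_r$. The tuple is unique because it lists the
lengths of the runs of ones on the diagonal of $\phi(e_{11})$.
\end{proof}

\begin{remark}
The hypothesis $n\ge3$, which is absent from \cite{DH}, is needed. The strands
$\{1,3\}$, $\{2,5\}$, $\{4,6\}$ define an order preserving embedding
$T_2\to T_6$ which is not given by a tuple.
\end{remark}

Write $\len a$ for the length of a tuple and $\mu(a)$ for the sum of its
entries, so that $a$ maps $T_n$ into $T_{\mu(a)n}$. If $\len c=d$, then
composition of embeddings is given by
\[
(b\circ c)_{jd+r}=b_jc_r\qquad(0\le j<\len b,\ \ 0\le r<d).
\tag{2}
\]
Hence the length, the sum, the first entry, the last entry and the greatest
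common divisor are all multiplicative functions of a tuple. Also,
$b\circ c=b'\circ c$ implies $b=b'$; we call this \emph{cancellation}.

\section{Intertwining Diagrams}

Theorems of the following kind are well known; see \cite[Theorem~19]{DH}, the
references given there, and \cite[Section~3]{R}. The sets $G(w)$ in the proof
are the basic open sets of Power's spectrum \cite{Po1,Po2}, and $\widehat x$ is
the modulus of the coordinate function of $x$ in the groupoid picture
\cite{MS}. We need no results from those theories.

\begin{theorem}\label{inter}
Suppose that two order preserving presentations have isometrically isomorphic
limits $\A$ and $\A'$. Then there is an order preserving system whose
odd-numbered stages form a subsystem of the first presentation and whose
even-numbered stages form a subsystem of the second.
\end{theorem}

\begin{proof}
Let $X$ be the set of ultrafilters of the Boolean algebra of projections in
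$\A$. A point $\xi\in X$ amounts to a decreasing sequence of minimal
projections $\xi_k\in D_k$. For $x\in\A$, define a function on $X\times X$ by
\[
\widehat x(\xi,\eta)=\inf\{\|pxq\|:p\in\xi,\ q\in\eta\}
=\lim_k\|\xi_kx\eta_k\|.
\]
Plainly $|\widehat x-\widehat y|\le\|x-y\|$.

If $w\in A_k$ is a partial permutation, then $\widehat w$ is the indicator
function of
\[
G(w)=\{(\xi,\eta):\xi_j=w\eta_jw^*\text{ for all }j\ge k\}.
\]
This is the graph of a bijection from $\{\eta:w^*w\in\eta\}$ onto
$\{\xi:ww^*\in\xi\}$, and products of partial permutations correspond to
compositions of these bijections. As $e$ runs over the matrix units of $A_k$,
the sets $G(e)$ are non-empty and disjoint, and
\[
\widehat y=\sum_e|y_e|\,\widehat e
\qquad\text{for } y=\sum_e y_ee\in A_k,
\tag{3}
\]
because the compression $\xi_ky\eta_k$ retains just one entry of $y$. In
particular, $G(w)$ determines $w$.

Let $\Phi\colon\A\to\A'$ be an isometric isomorphism. Projections are the
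idempotents of norm at most one, so $\Phi$ restricts to an isomorphism of the
Boolean algebras. Use it to identify $X$ with $X'$. Then
$\widehat{\Phi(x)}=\widehat x$ for all $x\in\A$.

Given a partial permutation $w\in A_k$, choose $j$ and $y\in A'_j$ with
$\|\Phi(w)-y\|<1/2$. Then $G(w)=\{\widehat y>1/2\}$. By (3), this is the union
of the sets $G(e)$ over the matrix units $e\in A'_j$ with $|y_e|>1/2$. No two
of these matrix units share a row or a column, since $G(w)$ is the graph of a
bijection. Their sum is therefore a partial permutation $\Psi(w)$, and it is
characterized by
\[
G(\Psi(w))=G(w).
\]

This equation shows that $\Psi$ preserves products, initial and final
projections, and decompositions of a partial permutation into a sum of partial
permutations. The same construction applied to $\Phi^{-1}$ gives an inverse.
Hence $\Psi$ extends linearly to an isomorphism
$\bigcup A_k\to\bigcup A'_j$, and $\Psi$ and $\Psi^{-1}$ restrict to embeddings
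of each stage into all sufficiently late stages of the other system. Choosing
stages alternately, we obtain embeddings
\[
A_{k_1}\xrightarrow{\ \Psi\ }A'_{j_1}\xrightarrow{\ \Psi^{-1}\ }
A_{k_2}\xrightarrow{\ \Psi\ }A'_{j_2}\xrightarrow{\ \Psi^{-1}\ }\cdots
\]
with $k_1<k_2<\cdots$ and $j_1<j_2<\cdots$. Any two consecutive arrows compose
to a connecting map of one of the presentations. By Lemma~\ref{right}, every
arrow is order preserving.
\end{proof}

\section{Unique Factorization of Tuples}

Call a tuple \emph{primitive} if its entries have greatest common divisor $1$.
Throughout this section, all tuples and all factors are primitive. Dividing by
the first entry identifies these tuples, together with their composition, with
the normalized rational tuples of \cite{DH}.

If $a=b\circ c$, we call $c$ a \emph{right factor} of $a$. By (2), $c$ is
proportional to an initial segment of $a$, and so is determined by its length.
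Put $\delta_i=a_i/a_{i-1}$ for $0<i<\len a$. Then $a$ has a right factor of
length $d$ if and only if
\[
d\mid\len a\qquad\text{and}\qquad
\delta_i=\delta_{i\bmod d}\ \text{ whenever } d\nmid i.
\tag{4}
\]
Indeed, (4) says that the consecutive blocks of length $d$ are proportional,
that is, are integer multiples of a single primitive tuple.

A tuple $a\ne(1)$ is \emph{irreducible} if its only right factors are $(1)$ and
$a$. A tuple is \emph{geometric} if all the $\delta_i$ are equal. If $x=u/v$ in
lowest terms, the geometric tuple of ratio $x$ and length $d$ is
\[
\gamma(x,d)=(v^{d-1},v^{d-2}u,\dots,u^{d-1}).
\]
We have
\[
\gamma(x,de)=\gamma(x^d,e)\circ\gamma(x,d),
\tag{5}
\]
and these are all the factorizations of a geometric tuple into two factors. In
particular, every factor of a geometric tuple is geometric.

Criterion (4), and the use of the Chinese remainder theorem in the next proof,
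come from Lemmas~22 and~23 of \cite{DH}.

\begin{lemma}\label{key}
Let $c$ and $f\neq(1)$ be right factors of $a$. If $c$ is irreducible and not
geometric, then $c$ is a right factor of $f$.
\end{lemma}

\begin{proof}
Let $d=\len c$, $e=\len f$ and $h=\gcd(d,e)$. Suppose that $0<i<d$, $0<j<e$ and
$i\equiv j\pmod h$. There is an $r$ with $0<r<\lcm(d,e)\le\len a$ which is
congruent to $i$ modulo $d$ and to $j$ modulo $e$. By (4),
$\delta_i=\delta_r=\delta_j$.

If $h=1$, the choice $j=1$ shows that $c$ is geometric. So $h>1$, and the
choice $j=i\bmod h$, for $h\nmid i$, shows that $c$ has a right factor of
length $h$. Irreducibility gives $h=d$. Thus $d\mid e$, and condition (4)
passes from $a$ to $f$.
\end{proof}

\begin{definition}
A factorization $a=c_k\circ\dots\circ c_1$ with all $c_i\ne(1)$ is
\emph{reduced} if each $c_i$ is irreducible or geometric, and no
$c_{i+1}\circ c_i$ is geometric. The tuple $(1)$ has the empty factorization.
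\end{definition}

The following is Theorem~27 of \cite{DH}.

\begin{theorem}\label{unique}
Every primitive tuple has exactly one reduced factorization.
\end{theorem}

\begin{proof}
A factorization into irreducible or geometric tuples with as few factors as
possible is reduced. For uniqueness, let $c_k\circ\dots\circ c_1$ and
$c'_{k'}\circ\dots\circ c'_1$ be reduced factorizations of $a\neq(1)$. By
cancellation and induction, it is enough to prove that $c_1=c'_1$.

Suppose that one of them, say $c_1$, is not geometric. By Lemma~\ref{key} it is
a right factor of $c'_1$. Then $c'_1$ is not geometric, so it is irreducible
and equals $c_1$.

Otherwise $c_1=\gamma(x,d)$ and $c'_1=\gamma(x,e)$ with $x=\delta_1$. Suppose
that $d<e$, and let $l=\lcm(d,e)$. By (4), $\delta_i=x$ unless $l\mid i$, and
so $\gamma(x,l)$ is a right factor of $a$. Cancelling $c_1$ shows that
$\gamma(x^d,l/d)\ne(1)$ is a right factor of $c_k\circ\dots\circ c_2$. By
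Lemma~\ref{key}, $c_2$ must be geometric, and its ratio is then $x^d$. So
$c_2\circ c_1$ is geometric by (5), a contradiction. By symmetry, $d=e$.
\end{proof}

Uniqueness gives the following \emph{concatenation rule}. To obtain the reduced
factorization of $b\circ c$, write those of $b$ and $c$ side by side, and merge
the two factors which meet if their product is geometric. No further merging
can occur, because factors of a geometric tuple are geometric.

\section{Classification of Order Preserving Presentations}

Let (1) be an order preserving presentation. By Theorem~\ref{sum}, each
$\alpha_k$ is a tuple. Write $\alpha_k=g_kp_k$, where $g_k$ is a positive
integer and $p_k$ is primitive, and put
\[
m_k=n_1g_1\cdots g_{k-1},\qquad q_k=p_{k-1}\circ\dots\circ p_1,
\]
with $m_1=n_1$ and $q_1=(1)$. Thus $n_k=m_k\,\mu(q_k)$.

\begin{definition}
The \emph{type} of the presentation is the pair $(N,\Q)$, where $N$ is the
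supernatural number $n_1\prod_kg_k$ and $\Q$ is the set of all right factors of
the tuples $q_k$. For $c\in\Q$, the \emph{shift} of the type by $c$ is
\[
\bigl(\mu(c)N,\ \{f:f\circ c\in\Q\}\bigr).
\]
\end{definition}

Shifting by $c$ and then by $f$ is the same as shifting by $f\circ c$. The type
of a subsystem which begins at stage $k$ is the shift by $q_k$. In fact,
\emph{every shift is the type of a presentation of the same algebra}. If
$q_k=f\circ c$, then the shift by $c$ is the type of
\[
T_{\mu(c)m_k}\xrightarrow{\ f\ }T_{n_k}\xrightarrow{\ \alpha_k\ }
T_{n_{k+1}}\xrightarrow{\ \alpha_{k+1}\ }\cdots .
\]

\begin{proposition}\label{shift}
Two order preserving presentations have isometrically isomorphic limits if and
only if their types have a common shift.
\end{proposition}

\begin{proof}
Suppose that the limits are isomorphic, and take the system given by
Theorem~\ref{inter}. Its type is that of its odd subsystem, which is a shift of
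the first type. The type of its even subsystem is thus a shift of both types.

For the converse, we may assume that the two types are equal. Given $k$, every
large $j$ satisfies $m_k\mid m'_j$ and $q'_j=f\circ q_k$ for some $f$. The tuple
$\phi=(m'_j/m_k)f$ embeds $T_{n_k}$ in $T_{n'_j}$ and satisfies
$\phi\circ(m_kq_k)=m'_jq'_j$. In the same way, for large $l$ there is a tuple
$\psi$ embedding $T_{n'_j}$ in $T_{n_l}$ with $\psi\circ(m'_jq'_j)=m_lq_l$. By
cancellation, $\psi\circ\phi=\alpha_{l-1}\circ\dots\circ\alpha_k$. Continuing
back and forth gives a commuting diagram of isometric homomorphisms between the
two systems, and hence an isometric isomorphism of the limits.
\end{proof}

It remains to express this criterion by explicit invariants. Define
supernatural numbers
\[
E=n_1\prod_k\mu(\alpha_k),\qquad R=\prod_k(\alpha_k)_0,\qquad
L=\prod_k\len\alpha_k .
\]
These belong respectively to the $C^*$-envelope, the first refinement summands,
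and the lengths. As in \cite{DH}, the presentation has \emph{geometric
character} if $p_j\circ\dots\circ p_k$ is geometric for all sufficiently large
$k$ and all $j\ge k$.

\subsection*{With geometric character}
Drop enough stages that every $q_k$ is geometric and $L$ is either infinite or
equal to $1$. The quantities below are computed from what remains. Let $x$ be
the common ratio of the $q_k$, with the convention that $x=1$ if $L=1$. Then
$\Q=\{\gamma(x,d):d\mid L\}$, so the type amounts to the triple $(N,x,L)$. By
(5), its shifts are
\[
\bigl(\mu(\gamma(x,d))\,N,\ x^d,\ L/d\bigr),\qquad d\mid L.
\tag{6}
\]
If $x\ne1$, write $x=u/v$ in lowest terms, and write $x=y^s$ with $y$ a
positive rational and the integer $s$ as large as possible. Thus $s$ is the
greatest common divisor of the exponents in the prime factorization of $x$. We
call $y$ the \emph{reduced root}. If $x=1$, the reduced root is $1$.

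\subsection*{Without geometric character}
Apply the concatenation rule to $q_{j+1}=(p_j\circ\dots\circ p_k)\circ q_k$.
Every reduced factor of $q_k$ other than the leftmost persists in $q_{j+1}$,
and the leftmost can only be multiplied on the left. The number of factors
increases whenever $p_j\circ\dots\circ p_k$ is not geometric, and so it tends
to infinity. The reduced factorizations therefore converge to an infinite
sequence $c_1,c_2,\dots$, the \emph{factor sequence} of the presentation.

This sequence and $\Q$ determine each other. The set $\Q$ consists of the right
factors of the products $c_i\circ\dots\circ c_1$, and $c_i$ is the $i$th
reduced factor, from the right, of every member of $\Q$ with more than $i$
factors. Put
\[
N_i=\mu(c_1)\cdots\mu(c_i)\,N .
\]

Part (a) of the next theorem is the invariance assertion of
\cite[Theorem~29]{DH}. Part (b) replaces its converse.

\begin{theorem}\label{main}
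Let $\A$ have an order preserving presentation.

\smallskip\noindent
{\rm(a)} Any triangular AF algebra $\A'$ isometrically isomorphic to $\A$ also
has an order preserving presentation. Any order preserving presentations of
$\A$ and $\A'$ have the same $E$, $[R]$ and $[L]$. Either both have geometric
character and their reduced roots are equal, or neither has geometric character
and their factor sequences have a common tail.

\smallskip\noindent
{\rm(b)} In each of the following cases, the data listed form a complete set of
isometric isomorphism invariants.
\begin{enumerate}
\item[(i)] Geometric character and reduced root $1$: \ $E$, $[R]$ and $[L]$.
\item[(ii)] Geometric character and reduced root $y\ne1$: \ $y$, $sL$ and
$N/|u-v|$.
\item[(iii)] No geometric character: the sequence of pairs
$(c_i,N_i)_{i\ge1}$, up to common tails.
\end{enumerate}
\end{theorem}

Here $N/|u-v|$ is a formal product of prime powers in which negative exponents
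are allowed.

\begin{proof}
Composing the inclusions $A_k\to\A$ with the isomorphism exhibits $\A'$ as a
limit of the same system. Passing to a subsystem does not change $E$, $[R]$ or
$[L]$, because the sum, first entry and length of a tuple are multiplicative.
It does not affect geometric character either, because factors of a geometric
tuple are geometric. By Theorem~\ref{inter}, these four things are invariants.
We now apply Proposition~\ref{shift} in each case.

\smallskip\noindent
\emph{Case 1: geometric character.} The numbers $x$ and $x^d$ have the same
reduced root, so (6) shows that the reduced root is an invariant.

Suppose that $x\ne1$. Then $\mu(\gamma(x,d))=|u^d-v^d|/|u-v|$. The shift (6)
replaces $s$, $u$, $v$ by $sd$, $u^d$, $v^d$, and so preserves both $sL$ and
$N/|u-v|$. Conversely, suppose that two presentations share the data in (ii).
The integer $t=\lcm(s,s')$ divides $sL=s'L'$, so we may shift the first type
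with $d=t/s$ and the second with $d=t/s'$. After this, $s=s'$, and the three
invariants give $x=x'$, $L=L'$ and $N=N'$.

Suppose that $x=1$. Then $E=NL$ and $N=n_1R$, and (6) replaces $(N,L)$ by
$(dN,L/d)$. If two presentations share the data in (i), their pairs $(N,L)$
differ at only finitely many primes, which we treat one at a time. If the prime
has finite exponent in $L$, and hence in $L'$, shift both exponents to $0$. Its
exponents in $N$ and $N'$ then agree, since $NL=N'L'$. If it has infinite
exponent in $L$ and $L'$, then its exponents in $N$ and $N'$ are unequal, hence
both finite, and we shift to raise the smaller to the larger. This produces a
common shift.

\smallskip\noindent
\emph{Case 2: no geometric character.} Shift the type by $c$, and let
$(\widetilde c_j,\widetilde N_j)$ be the resulting sequence of pairs. Let $i$
be the number of reduced factors of $\widetilde c_1\circ c$. Applying the
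concatenation rule to
$(\widetilde c_j\circ\dots\circ\widetilde c_1)\circ c\in\Q$ for large $j$ gives
\[
c_i\circ\dots\circ c_1=\widetilde c_1\circ c,\qquad
c_{i+j}=\widetilde c_{1+j}\quad(j\ge1).
\]
Hence also $N_{i+j}=\widetilde N_{1+j}$. So the sequence of pairs, and with it
the factor sequence, is an invariant up to common tails.

Conversely, suppose that $(c_{i+j},N_{i+j})=(c'_{i'+j},N'_{i'+j})$ for all
$j\ge0$. Shift the first type by $c_i\circ\dots\circ c_1$ and the second by
$c'_{i'}\circ\dots\circ c'_1$. Each result consists of the number $N_i$ and the
set of right factors of the products $c_{i+j}\circ\dots\circ c_{i+1}$. This is
a common shift.
\end{proof}

\begin{remark}
Case (i) consists of the alternation algebras, and recovers the classification
in \cite{HP1,P}. There the converse stated in \cite{DH} is correct. The
following examples show that the data in part (a) are not complete in either of
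the other two cases.
\end{remark}

\begin{example}
Start both systems at $T_4$, and take $\alpha_k=(2,1,1)$ and
$\alpha'_k=(4,2,2)$ for every $k$. Then $E=E'=R=R'=2^\infty$ and
$L=L'=3^\infty$. The tuple $(2,1,1)$ is irreducible and not geometric, so
neither presentation has geometric character, and both factor sequences are
constantly $(2,1,1)$. All the data in (a) agree. However, every $N_i$ is finite
and every $N'_i$ is $2^\infty$, so the limits are not isometrically isomorphic.

This can also be seen from Theorem~\ref{inter} alone. The product of the
\emph{last} entries of the tuples is an invariant up to finite equivalence, for
the same reason as $R$. It is $1$ for the first system and $2^\infty$ for the
second.
\end{example}

\begin{example}
Take $\alpha_k=\alpha'_k=(1,3^{2^{k-1}})$ for every $k$, but start one system
at $T_4$ and the other at $T_8$. Here $q_{k+1}=\gamma(3,2^k)$, so both have
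geometric character and reduced root $3$. The tuples are identical, and $E=E'$
because every $\mu(\alpha_k)$ is even. Again all the data in (a) agree. But
$N/|u-v|$ is $2$ for the first system and $4$ for the second, so the limits are
not isometrically isomorphic.
\end{example}

\begin{thebibliography}{PPW}

\bibitem[B]{B} R. L. Baker, \emph{Triangular UHF algebras}, J. Funct. Anal.
\textbf{91} (1990), 182--212.

\bibitem[D]{D} A. P. Donsig, \emph{Algebraic orders and chordal limit
algebras}, Proc. Edinburgh Math. Soc. \textbf{41} (1998).

\bibitem[DH]{DH} A. P. Donsig and A. Hopenwasser, \emph{Order preservation in
limit algebras}, J. Funct. Anal. \textbf{133} (1995), 342--394;
arXiv:funct-an/9403001.

\bibitem[HP1]{HP1} A. Hopenwasser and S. C. Power, \emph{Classification of
limits of triangular matrix algebras}, Proc. Edinburgh Math. Soc. \textbf{36},
107--121.

\bibitem[HP2]{HP2} A. Hopenwasser and S. C. Power, \emph{Limits of finite
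dimensional nest algebras}, arXiv:math/0006172.

\bibitem[MS]{MS} P. S. Muhly and B. Solel, \emph{Subalgebras of groupoid
$C^*$-algebras}, J. Reine Angew. Math. \textbf{402} (1989), 41--75.

\bibitem[PPW]{PPW} J. R. Peters, Y. T. Poon and B. H. Wagner, \emph{Triangular
AF algebras}, J. Operator Theory \textbf{23} (1990), 81--114.

\bibitem[P]{P} Y. T. Poon, \emph{A complete isomorphism invariant for a class
of triangular UHF algebras}, J. Operator Theory \textbf{27} (1992), 221--230.

\bibitem[Po1]{Po1} S. C. Power, \emph{Classification of tensor products of
triangular operator algebras}, Proc. London Math. Soc. \textbf{61} (1990),
571--614.

\bibitem[Po2]{Po2} S. C. Power, \emph{Limit Algebras}, Pitman Research Notes in
Mathematics 278, Longman, 1992.

\bibitem[R]{R} C. Ramsey, \emph{Automorphisms and dilation theory of triangular
UHF algebras}, arXiv:1301.0370.

\end{thebibliography}
\end{document}
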